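\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\mf}{\mathbf}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[The isomorphism problem for CNP Dirichlet series kernels]{The isomorphism problem for multiplier algebras of CNP Dirichlet series kernels}
\author{Claude}
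\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Dirichlet series kernels with the complete Nevanlinna--Pick (CNP) property have isometrically isomorphic multiplier algebras exactly when their weight and frequency data admit a similar pattern after a permutation. The frequencies are arbitrary and may be infinite in number. If they involve finitely many primes, the algebras are isomorphic exactly when the coefficients of the kernels are comparable after a monomial change of variables. An example shows that this fails for infinitely many primes. For finitely many frequencies, isomorphism of the algebras is equivalent to biholomorphism of the multiplier varieties, and is decided by one irreducible factor of the denominator of the kernel. These results extend the classification theorems of Ahmed, Das and Sahu.
\end{abstract}
\maketitle

\section{Introduction}

The multiplier algebra of a normalized complete Nevanlinna--Pick (CNP) kernel is obtained by restricting the multiplier algebra $\cM_d$ of the Drury--Arveson space to a variety in the unit ball $\mathbb B_d$; see \cite{AM,DRS2}. One would like to classify the algebras through these varieties. For $d<\infty$, Davidson, Ramsey and Shalit \cite{DRS2} showed that isometric isomorphisms come from automorphisms of the ball, and that algebraic isomorphisms induce biholomorphisms of irreducible varieties. Conversely, biholomorphic varieties have isomorphic algebras if they are homogeneous \cite{DRS1,H1} or are sufficiently regular curves \cite{KMS}. In general this converse fails, even for discs \cite{DHS}.

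CNP spaces of Dirichlet series were introduced by McCarthy and Shalit \cite{MS}. By \cite[Theorem~26]{MS} and \cite[Theorem~3.2]{ADS1}, their non-constant normalized kernels are
\[
K_{\mf b,\mf n}(s,u)=\frac1{1-P(s+\bar u)},\qquad P(s)=\sum_{j=1}^d b_jn_j^{-s}.
\]
Here $d\in\mathbb N\cup\{\infty\}$ is the \emph{length}, the \emph{weights} $b_j$ are positive, the \emph{frequencies} $n_j\ge2$ are distinct integers, and $P$ converges on a right half-plane. The \emph{multiplier variety} $V\subseteq\mathbb B_d$ is the smallest common zero set of a family in $\cM_d$ that contains the points $(\sqrt{b_j}\,n_j^{-s})_j$ with $\operatorname{Re}s$ large. We call $r=\dim\spn_{\mathbb Q}\{\ln n_j\}$ the \emph{rank}. It is finite exactly when only finitely many primes divide the frequencies.

Write $K=K_{\mf b,\mf n}$, let $\cH$ be its Hilbert space, and let $\cM$ be its multiplier algebra. Let $S$ and $\Lambda$ be the multiplicative monoid and group generated by the frequencies, so that
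\[
K(s,u)=\sum_{n\in S}w(n)n^{-s-\bar u},\qquad w(n)>0 .
\]
Objects attached to a second kernel $K'=K_{\mf c,\mf m}$ carry a prime. Ahmed, Das and Sahu \cite{ADS1} posed the following problem.\medskip

\textbf{Problem.} \textit{Decide from the weights and frequencies whether $\cM$ and $\cM'$ are isometrically isomorphic, and whether they are isomorphic as complex algebras.}\medskip

Their answers use the first of the next two notions.

\begin{definition}
(a) A \emph{relation} of $\mf n$ is a finitely supported rational tuple $(k_j)$ with $\prod n_j^{k_j}=1$. Pairs $(\mf b,\mf n)$ and $(\mf c,\mf m)$ of equal length admit a \emph{similar pattern} if $\mf n$ and $\mf m$ have the same relations and $\prod b_j^{k_j}=\prod c_j^{k_j}$ for each of them. (In \cite{ADS1} this is required for the relations of minimal support, which span all the others.)

(b) A \emph{monomial change} is a pair $(\theta,\lambda)$, where $\theta:S\to S'$ is a monoid isomorphism and $\lambda:S\to(0,\infty)$ is a monoid homomorphism. It acts by
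\[
T_{\theta,\lambda}\Big(\sum a_nn^{-s}\Big)=\sum\lambda(n)a_n\,\theta(n)^{-s}.
\]
\end{definition}

Suppose that $S$ is free and $3\le d=r+1<\infty$, and that $K'$ is of the same kind and length. Then \cite[Theorem~C]{ADS1} states that isomorphism, isometric isomorphism, and similarity of patterns up to a permutation are equivalent. The sequel \cite[Theorem~B]{ADS2} extends the isometric part to all kernels of finite length with free monoids, which are called integrally generated there. In both papers the varieties are smooth graphs in finite-dimensional balls. Our first result needs no hypothesis on the data.\medskip

\noindent\textbf{Theorem A.} (Theorem~\ref{thmA} below) \textit{For arbitrary $K$ and $K'$, the following are equivalent.}
\begin{itemize}
\item[(i)] \textit{$\cM$ and $\cM'$ are isometrically isomorphic.}
\item[(ii)] \textit{Some monomial change satisfies $w'(\theta(n))=\lambda(n)w(n)$ for all $n\in S$.}
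\item[(iii)] \textit{The lengths agree, and $(\mf b,\mf n)$ and $(\mf c,\mf m)$ admit a similar pattern after a permutation of the indices of one pair.}
\end{itemize}\medskip

The proof in \cite{ADS2} uses the Wong--Rosay theorem and compact Lie groups, which are finite-dimensional tools. We instead deform a given unitary to a monomial one by Gram--Schmidt orthogonalization. The model is the convergence of the QR algorithm and of the Toda flow (cf.\ \cite{DLT}). The point is that orthogonalization turns out to respect products.

We next consider algebraic isomorphisms. We write $x\asymp y$ if $x/y$ is bounded above and below by positive constants.\medskip

\noindent\textbf{Theorem B.} (Theorem~\ref{thmB} and Proposition~\ref{counter} below) \textit{Let $K$ have finite rank and let $K'$ be arbitrary. Then $\cM\cong\cM'$ if and only if some monomial change satisfies}
\begin{equation}\label{comp}
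w'(\theta(n))\asymp\lambda(n)w(n),\qquad n\in S.
\end{equation}
\textit{There are kernels of infinite rank with $\cM\cong\cM'$ for which no monomial change satisfies \eqref{comp}.}\medskip

Comparability criteria for unitarily invariant kernels were obtained, under additional hypotheses, in \cite{DHS,H2}. See \cite{OS,Ma} for the corresponding Hilbert function spaces. When $d=\infty$, characters other than point evaluations can lie over interior points of the ball \cite{DHS}. We show that isomorphisms nevertheless preserve point evaluations (Theorem~\ref{auto}). We then conjugate tori, following Sunada's approach to Reinhardt domains \cite{Su}; conjugacy of tori is also used in \cite{ADS2}. We do not classify up to algebraic isomorphism when both ranks are infinite.

For finite length, \eqref{comp} reduces to a finite condition. Regard $1-P$ as an element of $\R[\Lambda]=\spn_\R\{q^{-s}:q\in\Lambda\}$, a ring of Laurent polynomials in $r$ variables. Exactly one of its irreducible factors vanishes at a point with positive coordinates (Lemma~\ref{principal}). We call it the \emph{principal factor} $\Pi$. It is defined up to a unit. Monomial changes extend to isomorphisms $\R[\Lambda]\to\R[\Lambda']$.\medskip

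\noindent\textbf{Theorem C.} (Theorem~\ref{thmC} below) \textit{If $K$ and $K'$ have finite, possibly different, lengths, then the following are equivalent.}
\begin{itemize}
\item[(i)] \textit{$\cM$ and $\cM'$ are isomorphic.}
\item[(ii)] \textit{$V$ and $V'$ are biholomorphic.}
\item[(iii)] \textit{Some monomial change carries $\Pi$ to $\Pi'$, up to a unit.}
\end{itemize}\medskip

These varieties need not be homogeneous, and their singularities may reach the sphere. The main step is an estimate for the Green function of a random walk which is uniform in all directions. As consequences, we determine all kernels of finite length with $\cM\cong\cM_r$, which completes the answer given in \cite{ADS1} to a question of \cite{MS}. We also show that the rigidity in \cite[Theorem~C]{ADS1} holds whenever $d=r+1\ge3$, and can fail when $d=r+2$.

Section~\ref{s2} contains preliminaries, and Section~\ref{s3} shows that isomorphisms are composition maps. Theorems A, B and C are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}. Section~\ref{s7} treats kernels on domains in $\C^k$.

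\section{Hilbert spaces of Dirichlet series and multiplier varieties}\label{s2}

The functions $e_n(s)=n^{-s}$, $n\in S$, form an orthogonal basis of $\cH$, with $\|e_n\|^2=1/w(n)$. The number $w(n)$ is the sum of $b_{j_1}\cdots b_{j_k}$ over all words with $n_{j_1}\cdots n_{j_k}=n$. Concatenating words gives $w(mn)\ge w(m)w(n)$, and therefore
\begin{equation}\label{monnorm}
\|e_n\|_{\cM}=w(n)^{-1/2}.
\end{equation}
For $f=\sum a_ne_n\ne0$, let $\ord f$ be the least $n$ with $a_n\neq0$. Then $\ord(fg)=\ord f\cdot\ord g$.

Let $\widehat S$ be the set of maps $x:S\to\C$ with $x(1)=1$ and $x(mn)=x(m)x(n)$. We evaluate series by $f(x)=\sum a_nx(n)$. A complex number $s$ corresponds to $x_s(n)=n^{-s}$. Put
\[
X=\{x\in\widehat S:P(|x|^2)<1\},\qquad \iota(x)=(\sqrt{b_j}\,x(n_j))_j .
\]
Since $\sum_n w(n)|x(n)|^2=\sum_{k\ge0}P(|x|^2)^k$, evaluation at $x$ is bounded in the norm of $\cH$ exactly when $x\in X$. In that case every $f\in\cH$ converges absolutely at $x$, so evaluation respects products. Thus $\cH$ is a space of functions on $X$, with the same multipliers as before and with kernel $K(x,y)=K_y(x)=(1-\ip{\iota x}{\iota y})^{-1}$. The next lemma is a form of \cite[Theorem~A]{ADS1}.

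\begin{lemma}
The map $\iota$ is a bijection of $X$ onto $V$.
\end{lemma}
\begin{proof}
It is injective because the frequencies generate $S$. Its image is the common zero set in $\mathbb B_d$ of the binomials $\prod(z_j/\sqrt{b_j})^{\alpha_j}-\prod(z_j/\sqrt{b_j})^{\beta_j}$ with $\prod n_j^{\alpha_j}=\prod n_j^{\beta_j}$. Hence $V\subseteq\iota(X)$. If $g\in\cM_d$, then $g\circ\iota\in\cH$ by the formula for the kernel. So $g\circ\iota$ vanishes on $X$ if it vanishes on a half-plane. This gives the other inclusion.
\end{proof}

From now on we identify $X$ with $V$, and use the norm and topology of $\mathbb B_d$. Note that $f(0)$ is the constant term of $f$. The paths $t\mapsto x\cdot x_t$, $0\le t\le\infty$, end at $0$, so $V$ is connected. Let $\delta_x$ denote evaluation at $x$. The functions $\ip{\cdot}{u}$ with $\|u\|=1$ are contractive multipliers, and $\|f\|_\cH\le\|f\|_\cM$. Hence
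\begin{equation}\label{top}
\|x-y\|\le\|\delta_x-\delta_y\|_{\cM^*}\le\|K_x-K_y\|_\cH ,
\end{equation}
so $x\mapsto\delta_x$ is a homeomorphism onto its image for the norm of $\cM^*$.

The following extremal property is known; see \cite[Section~3]{H2}.

\begin{lemma}\label{extremal}
Let $x\ne y$ be points of $V$. Among contractive multipliers vanishing at $x$, there is a unique $f$ maximizing $\operatorname{Re}f(y)$, and
\[
f(y)f(z)=1-\frac{K(z,x)K(x,y)}{K(x,x)K(z,y)},\qquad z\in V.
\]
In particular, $|g(y)|\le\|y\|$ whenever $\|g\|_\cM\le1$ and $g(0)=0$.
\end{lemma}
\begin{proof}
Put $h=K_y-K(x,y)K_x/K(x,x)$ and $\delta=\|h\|/\|K_y\|>0$. For each competitor $f$ we have $f(y)\|K_y\|^2=\ip{fK_y}{h}$, so $|f(y)|\le\delta$. The two-point Pick property provides a competitor with $f(y)=\delta$. Equality in the Cauchy--Schwarz inequality then forces $\delta fK_y=h$.
\end{proof}

\begin{lemma}\label{suff}
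If \eqref{comp} holds, then $R\cM R^{-1}=\cM'$ for a bounded invertible operator $R:\cH\to\cH'$. If \eqref{comp} is an equality, $R$ can be taken unitary.
\end{lemma}
\begin{proof}
The map $R=T_{\theta,\sqrt\lambda}$ and its inverse preserve products, and $\|Re_n\|^2/\|e_n\|^2=\lambda(n)w(n)/w'(\theta(n))$.
\end{proof}

\section{Isomorphisms are composition maps}\label{s3}

For finite length, the following result is contained in \cite[Theorem~5.6]{DRS2}.

\begin{theorem}\label{auto}
For arbitrary $K$ and $K'$, every algebra isomorphism $\Phi:\cM\to\cM'$ is bounded and has the form $\Phi f=f\circ F$ for a homeomorphism $F:V'\to V$.
\end{theorem}

We use the factorization of Aleman, Hartz, McCarthy and Richter \cite[Theorem~1.1]{AHMR}: if $\|f\|_\cH\le1$, then $f=a/(1-g)$ for contractive multipliers $a$ and $g$ with $g(0)=0$. The first paragraph of the next proof reproves their description of the Gleason part of $\delta_0$ \cite[Proposition~4.2]{AHMR}. Part (b) imitates a singular inner function.

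\begin{lemma}\label{singular}
Let $\phi$ be a character of $\cM$ which is not evaluation at a point of $V$. Then:
\begin{itemize}
\item[(a)] $\|\phi-\delta_x\|\ge1$ for all $x\in V$;
\item[(b)] $\phi(h)=0$ for some nonzero $h\in\cM$ that has roots of all orders in $\cM$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\gamma=\sup\{|\phi(g)|:\|g\|_\cM\le1,\ g(0)=0\}$, and suppose that $\gamma<1$. Applying $\phi$ to $(1-g)f=a$ gives $|\phi(f)|\le\|f\|_\cH/(1-\gamma)$ for $f\in\cM$. Then $x(n)=\phi(e_n)$ defines a point of $V$, and $\phi=\delta_x$ because polynomials are dense in $\cH$. This is excluded, so $\gamma=1$.

Choose $g_k\in\cM$, $k\ge1$, with $\|g_k\|_\cM<1$, $g_k(0)=0$ and $\phi(g_k)=1-4^{-k}$. Testing on $g_k^N$ and using Lemma~\ref{extremal}, we get $\|\phi-\delta_x\|\ge(1-4^{-k})^N-\|x\|^N$. Letting $k\to\infty$ and then $N\to\infty$ proves (a).

Put $u_k=2^{-k}(1+g_k)/(1-g_k)\in\cM$. Multiplication by $u_k$ has positive real part, so $\|e^{-tu_k}\|_\cM\le1$ for $t>0$. Also $|u_k(x)|\le2^{1-k}/(1-\|x\|)$. Thus $h_t=\exp(-t\sum_ku_k)$ has no zeros in $V$. It is a pointwise limit of contractive multipliers, hence a contractive multiplier. The same is true if the $k$th term is omitted, so
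\[
|\phi(h_1)|\le e^{-\phi(u_k)}\le e^{-2^k}\quad\text{for every }k.
\]
Since $h_1=(h_{1/N})^N$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auto}]
Both algebras are semisimple commutative Banach algebras, so $\Phi$ and $\Phi^{-1}$ are bounded. Suppose that $\delta_0\circ\Phi$ is not a point evaluation, and take $h$ from Lemma~\ref{singular}(b). Then $\Phi h\neq0$ has zero constant term, and so does each of its roots. Hence $\ord\Phi h\ge2^N$ for every $N$, which is absurd.

By Lemma~\ref{singular}(a), the point evaluations form an open and closed subset of the character space in the norm topology. The set $\Phi^*(V')$ is connected by \eqref{top} and meets $V$, so it lies in $V$. Apply the same argument to $\Phi^{-1}$, and take $F=\Phi^*|_{V'}$.
\end{proof}

\section{Isometric isomorphism of multiplier algebras}\label{s4}

\begin{theorem}\label{thmA}
For arbitrary $K$ and $K'$, conditions \textup{(i)--(iii)} of Theorem~\textup{A} are equivalent.
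\end{theorem}

Call a bounded operator $U$ between two of our spaces \emph{quasi-multiplicative} if
\[
f_1f_2=f_3f_4\quad\Longrightarrow\quad (Uf_1)(Uf_2)=(Uf_3)(Uf_4).
\]
It makes no difference whether the products are read as Dirichlet series or as functions on the varieties. Weighted composition operators are quasi-multiplicative, and the property passes to compositions.

\begin{proposition}\label{QR}
Let $U:\cH\to\cH'$ be a unitary such that $U$ and $U^{-1}$ are quasi-multiplicative and $(U1)(0)\ne0$. Then $w'(\theta(n))=\lambda(n)w(n)$ for some monomial change $(\theta,\lambda)$.
\end{proposition}
\begin{proof}
For $n\in S$, let $E_n$ and $E_n^-$ be the spans of the $e_m\in\cH$ with $m\le n$ and with $m<n$, respectively. For $t>0$, define $D_t$ on $\cH'$ by $D_te_m=m^{-t}e_m$.

\emph{Step 1: orthogonalization respects products.} Fix $t$. The operator $H=U^{-1}D_{2t}U$ is positive, injective and quasi-multiplicative. Orthogonalizing for the inner product $\ip{H\cdot}{\cdot}$ gives a unique polynomial $p_n$ with
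\begin{equation}\label{pn}
p_n\in e_n+E_n^-,\qquad \ord(Hp_n)\ge n.
\end{equation}
If $h_n$ is the coefficient of $e_n$ in $Hp_n$, then
\[
0<\|D_tUp_n\|^2=\ip{Hp_n}{p_n}=h_n/w(n).
\]
So $h_n>0$ and $\ord(Hp_n)=n$. Since $p_1=1$, we have
\[
H(p_mp_n)\,H(p_1)=H(p_m)\,H(p_n).
\]
Hence $\ord H(p_mp_n)=mn$. Also $p_mp_n\in e_{mn}+E_{mn}^-$. Uniqueness in \eqref{pn} gives $p_mp_n=p_{mn}$, and comparing lowest coefficients gives $h_{mn}h_1=h_mh_n$. The functions $q_n^t=h_n^{-1/2}D_tUp_n$ therefore satisfy
\begin{equation}\label{qn}
q^t_{mn}q^t_1=q^t_mq^t_n,\qquad \|q_n^t\|^2=\frac1{w(n)},\qquad q_n^t\in D_tUE_n\ominus D_tUE_n^-.
\end{equation}

\emph{Step 2: the limiting subspaces.} For a finite-dimensional subspace $E\subseteq\cH'$, let $\ord E$ be the set of orders of its nonzero elements. By Gaussian elimination, $E$ has a basis $(f_m)_{m\in\ord E}$ in which $f_m$ has lowest term $e_m$. As $t\to\infty$, $m^tD_tf_m\to e_m$ in norm. So the orthogonal projection onto $D_tE$ converges in norm to the projection onto $\spn\{e_m:m\in\ord E\}$.

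Let $\theta(n)$ be the unique element of $\ord(UE_n)\setminus\ord(UE_n^-)$. The map $\theta:S\to S'$ is injective. To see that it is onto, fix $m\in S'$. The subspace $\bigcup_nUE_n$ is dense, so it projects onto the finite-dimensional space $\spn\{e_k:k\in S',\,k\le m\}$. Thus it contains an element of order $m$. Finally, $\theta(1)=\ord(U1)=1$.

\emph{Step 3: passing to the limit.} By Step 2, \eqref{qn} and a diagonal argument, there is a sequence $t\to\infty$ along which $q_n^t\to\mu(n)e_{\theta(n)}$ for every $n$, where
\[
|\mu(n)|^2=w'(\theta(n))/w(n).
\]
Each coefficient of a product depends on finitely many coefficients of the factors. So the first identity in \eqref{qn} survives in the limit:
\[
\mu(mn)\mu(1)\,e_{\theta(mn)}=\mu(m)\mu(n)\,e_{\theta(m)\theta(n)}.
\]
As $|\mu(1)|=1$, both $\theta$ and $\lambda=|\mu|^2$ are homomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
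(i)$\Rightarrow$(ii). Let $F$ be given by Theorem~\ref{auto}, and put $a=F(0)$. An isometric isomorphism matches the extremal functions of Lemma~\ref{extremal} for the pairs $(a,Fy)$ and $(0,y)$. This gives
\[
K'(z,y)=\psi(z)\overline{\psi(y)}\,K(Fz,Fy),\qquad \psi(z)=\frac{\sqrt{K(a,a)}}{K(Fz,a)},
\]
for $y\ne0$, and the identity is trivial for $y=0$. Since $F$ is bijective and $\psi$ has no zeros, $Uf=\psi\cdot(f\circ F)$ is a unitary whose inverse is also a weighted composition operator. Now apply Proposition~\ref{QR}.

(ii)$\Rightarrow$(i) is Lemma~\ref{suff}.

(ii)$\Leftrightarrow$(iii). Since $T_{\theta,\lambda}$ preserves products, (ii) is equivalent to $T_{\theta,\lambda}P=P'$. This says that, after a permutation, $\theta(n_j)=m_j$ and $\lambda(n_j)=c_j/b_j$ for all $j$. The first assignment extends to an isomorphism exactly when $\mf n$ and $\mf m$ have the same relations. The second extends to a homomorphism exactly when $\prod(c_j/b_j)^{k_j}=1$ for every relation.
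\end{proof}

\section{CNP kernels of finite rank}\label{s5}

\begin{theorem}\label{thmB}
Let $K$ have finite rank and let $K'$ be arbitrary. Then $\cM\cong\cM'$ if and only if \eqref{comp} holds for some monomial change. In that case the two algebras are similar.
\end{theorem}

\subsection{Reduction to monomial maps}
When $d<\infty$, let $\mathcal O(V)$ be the algebra of functions on $V$ that extend holomorphically near each point. A biholomorphism $V'\to V$ is a homeomorphism that carries $\mathcal O(V)$ onto $\mathcal O(V')$ by composition. We treat two cases together:
\begin{itemize}
\item[(I)] $K$ has finite rank, $\cA=\cM$ and $\cA'=\cM'$;
\item[(II)] $K$ and $K'$ have finite length, $\cA=\mathcal O(V)$ and $\cA'=\mathcal O(V')$.
\end{itemize}

\begin{proposition}\label{monomial}
In either case, suppose that composition with a homeomorphism $F:V'\to V$ carries $\cA$ onto $\cA'$. Then $F$ can be chosen so that $e_n\circ F=\mu(n)e_{\theta(n)}$ for all $n\in S$, where $\theta:S\to S'$ is an isomorphism and $\mu:S\to\C^*$ is a homomorphism.
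\end{proposition}

The compact abelian group $G=\Hom(\Lambda,\mathbb T)$ is connected, because $\Lambda$ is torsion-free. It acts on $V$ by multiplication. The action is jointly continuous and preserves $\cA$. The same holds for $G'$. Let $V^*$ be the set of $x\in V$ that vanish nowhere on $S$. It is a subset of $\Hom(\Lambda,\C^*)\cong(\C^*)^r$, and we let $V^\circ$ be its interior there.

\begin{lemma}\label{interior}
\textup{(a)} $V^\circ$ is a nonempty domain in $(\C^*)^r$, and its inclusion in $V$ is a homeomorphism onto an open set.

\textup{(b)} Every $f\in\cA$ is holomorphic on $V^\circ$ and is determined by its values there.

\textup{(c)} The joint eigenspaces of $G$ in $\cA$ are the lines $\C e_n$, $n\in S$. The same holds for $G'$ and $\cA'$.
\end{lemma}
\begin{proof}
(a) Let $N$ be the product of finitely many frequencies that generate $\Lambda$. Every $n\in S$ divides a power of $N$ within $S$, so $V^*=\{e_N\ne0\}$. The coordinates of $(\C^*)^r$ are quotients $e_m/e_n$, which are continuous on $V^*$. Hence $V^\circ$ is open in $V$.

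We have $V^*=\{x:\ln|x|\in C\}$, where $C=\{\xi\in\Hom(\Lambda,\R):P(e^{2\xi})<1\}$ is convex. Only finitely many primes occur, so $|\xi(n)|\le\|\xi\|\ln n$ on $S$ for a suitable norm. Thus $x_s\in V^\circ$ when $\operatorname{Re}s$ is large, and $V^\circ\cong\mathbb T^r\times\operatorname{int}C$ is connected. The convex function $P(e^{2\xi})$ is continuous on $\operatorname{int}C$. So both the coordinates and the norm of $\iota(x)$ are continuous on $V^\circ$, and hence $\iota$ is continuous there.

(b) In case (I), $\|K_x\|$ is locally bounded on $V^\circ$, so $f$ is a locally uniform limit of polynomials. It is determined by its values at the points $x_s$. In case (II), holomorphy is clear. Moreover, $\widehat S$ is an irreducible affine variety, since its coordinate ring $\C[S]$ is an integral domain. Its subset $\{e_N\neq0\}$ is therefore dense. As $V$ is open in $\widehat S$, the set $V^\circ=V^*$ is dense in $V$.

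(c) The $e_n$ are eigenfunctions with distinct eigencharacters. Any $f\in\cA$ has an absolutely convergent expansion $\sum a_ne_n$, valid on $V$ in case (I) and near $0$ in case (II). For large $s$, the function $\tau\mapsto f(\tau x_s)$ on $G$ has Fourier coefficients $a_nn^{-s}$. If $f$ is an eigenfunction, at most one $a_n$ is therefore nonzero. So $f=a_ne_n$, where in case (II) we use (a), (b) and the identity theorem. The argument also applies to $\cA'$, since in case (I) it does not use the rank.
\end{proof}

We need two classical facts. First, if bounded holomorphic functions separate the points of a connected complex manifold, then the manifold is Kobayashi hyperbolic, and its biholomorphisms form a Lie group in the compact-open topology \cite[Section~5.4]{Ko}. Second, if $G_1$ and $G_2$ are tori in a Lie group, then $G_1$ commutes with $hG_2h^{-1}$ for some $h$ in the subgroup that they generate. Indeed, this subgroup is path-connected, so it is a connected Lie subgroup by Yamabe's theorem. In a connected Lie group, any two tori can be conjugated into one maximal torus, by the Cartan--Malcev--Iwasawa theorem and the maximal torus theorem. See \cite[Chapters 9, 12 and 14]{HN}.

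\begin{proof}[Proof of Proposition~\ref{monomial}]
Let $\Gamma$ be the group of homeomorphisms $g$ of $V$ with $\cA\circ g=\cA$. For $g\in\Gamma$, the set $V^\circ\cap g^{-1}(V^*)$ is open, and it is nonempty because $e_N\circ g$ is a nonzero element of $\cA$. By Lemma~\ref{interior}(b), $g$ is an injective holomorphic map from this set into $(\C^*)^r$. Its image is therefore open, and lies in $V^\circ$. In particular, $g(V^\circ)$ meets $V^\circ$.

It follows that the charts $g^{-1}:g(V^\circ)\to V^\circ$ make
\[
\Omega=\bigcup_{g\in\Gamma}g(V^\circ)
\]
a connected complex manifold, on which $\Gamma$ acts by biholomorphisms. The $e_n$ are bounded holomorphic functions that separate its points. So $\operatorname{Aut}(\Omega)$ is a Lie group, and the subgroups $G$ and $FG'F^{-1}$ of $\Gamma$ map continuously onto tori in it.

After replacing $F$ by $gF$ for a suitable $g\in\Gamma$, these two tori commute. By Lemma~\ref{interior}(b), $G$ and $FG'F^{-1}$ then commute as groups of operators on $\cA$. Each preserves the eigenspaces of the other, and these are lines. By Lemma~\ref{interior}(c), composition with $F$ induces a bijection between the lines $\C e_n$, $n\in S$, and the lines $\C e_m$, $m\in S'$. It preserves products, so $\theta$ and $\mu$ are homomorphisms.
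\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $\cM\cong\cM'$, then Theorem~\ref{auto} and Proposition~\ref{monomial} give an isomorphism with $e_n\mapsto\mu(n)e_{\theta(n)}$. It is bounded and has a bounded inverse. So \eqref{monnorm} yields \eqref{comp} with $\lambda=|\mu|^2$. The remaining assertions follow from Lemma~\ref{suff}.
\end{proof}

\subsection{The rank hypothesis is needed}

\begin{proposition}\label{counter}
There are kernels $K$ and $K'$ of infinite rank such that $\cM$ and $\cM'$ are similar, but no monomial change satisfies \eqref{comp}.
\end{proposition}
\begin{proof}
\emph{The kernels.} For each $k\ge1$, take a block of variables $y_{k,i}$ $(0\le i\le k)$ and $x_{k,i,j}$ $(1\le i\le k,\ j\ge1)$. For $K'$, add one further variable $x_{k,0}$ to each block. For $i\ge1$, let $Q_{k,i}$ be the projection onto the coordinates $x_{k,i,j}$, $j\ge1$. Let $Q_{k,0}$ be the projection onto all $x$-coordinates of block $k$. For $z=(x,y)$ and $\tilde z=(\tilde x,\tilde y)$, put
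\[
L=\ip z{\tilde z},\qquad R=\ip x{\tilde x}+\sum_{k,i}k\,y_{k,i}\overline{\tilde y_{k,i}},\qquad
N=\sum_{k,i}k\,y_{k,i}\overline{\tilde y_{k,i}}\,\ip{Q_{k,i}x}{\tilde x},
\]
and
\[
B=\frac1{32}\Big(L+\frac N4+\sum_{j\ge3}\frac{R^j}{j^2}\Big).
\]
Assign distinct primes $p_\nu$ to the variables $z_\nu$, with $p_\nu\ge k$ on block $k$. Substituting $p_\nu^{-s}$ for $z_\nu\overline{\tilde z_\nu}$ in $B$ defines $P$. It converges for large $s$, since then $R\le\sum_pp^{1-s}<1$. The same formulas in the larger set of variables define $P'$.

The series $\omega(t)=\sum_{j\ge1}t^j/j^2$ satisfies $\omega^2\le16\omega$ coefficientwise. Also $L\le R$ and $N\le R^2$, so $B\le\omega(R)/32$ and
\[
1+B\le(1-B)^{-1}\le1+\omega(R)/16
\]
coefficientwise. The terms of $(1-B)^{-1}$ of degrees one and two are $L/32$ and $L^2/1024+N/128$. So its coefficients are comparable to those of
\[
J=1+L+L^2+N+\sum_{j\ge3}R^j/j^2 .
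\]
Thus $\cH$ is identified, preserving products and with an equivalent norm, with the space of the kernel $J$ on $\{z:R(z,z)<1\}$. The same holds for $\cH'$ and $J'$.

\emph{The similarity.} Let $\xi_{k,0}$ be the basis vector of $x_{k,0}$. For $j\ge1$, let $\xi_{k,j}$ be $k^{-1/2}$ times the sum of the basis vectors of $x_{k,1,j},\dots,x_{k,k,j}$. Define $U\xi_{k,j}=\xi_{k,j+1}$ for $j\ge0$, and let $U$ be the identity on the orthogonal complement of these vectors. Then $U$ is a unitary from the larger coordinate space onto the smaller one. It fixes $y$ and preserves blocks, so it preserves $L$, $R$ and the terms of $N$ with $i=0$.

The vector $Ux-x$ lies in the closed span of the $\xi_{k,j}$. For $i\ge1$ this gives $\|Q_{k,i}(Ux-x)\|\le2k^{-1/2}\|x\|$, and so
\[
kU^*Q_{k,i}U\le2kQ_{k,i}+8I,\qquad kQ_{k,i}\le2kU^*Q_{k,i}U+8I .
\]
In the order of positive semi-definite kernels, $2\ip x{\tilde x}\ip y{\tilde y}\preceq L^2$. Hence $N(U\cdot,U\cdot)\preceq2N'+4L^2$, and likewise with the two kernels interchanged. Therefore $\frac15J'\preceq J(U\cdot,U\cdot)\preceq5J'$. Composition with $U$ is thus a bounded invertible operator between the spaces, and it conjugates $\cM$ onto $\cM'$.

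\emph{No monomial change exists.} Call two primes \emph{linked} if their product occurs in $N$. Linked primes lie in the same block. For distinct primes $p,q\in S$, we have $w(pq)=2^{-9}+2^{-7}k$ if they are linked in block $k$, and $w(pq)=2^{-9}$ otherwise. The same holds for $w'$.

Suppose that \eqref{comp} holds. The map $\theta$ takes the primes of $S$ onto those of $S'$, and $w$ and $w'$ equal $1/32$ at all primes. So $\lambda(p)\asymp1$, and $w'(\theta(p)\theta(q))\asymp w(pq)$. Choose $p$ so that $\theta(p)$ is the prime of $x_{k,0}$, which is linked only to that of $y_{k,0}$. For large $k$, the maximum of $w(pq)$ over primes $q\ne p$ is then attained exactly once. This is impossible, since every prime of $S$ is linked to at least two others.
\end{proof}

\section{CNP kernels of finite length}\label{s6}

\begin{theorem}\label{thmC}
If $K$ and $K'$ have finite length, conditions \textup{(i)--(iii)} of Theorem~\textup{C} are equivalent.
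\end{theorem}

Let $Z$ be the set of $x\in\Hom(\Lambda,(0,\infty))\cong(0,\infty)^r$ with $P(x)=1$. Along each curve $t\mapsto x\cdot x_t$, $t\in\R$, the function $P$ decreases from $\infty$ to $0$ with negative derivative. So $Z$ is a smooth hypersurface that meets each such curve once. It is a retract of $(0,\infty)^r$, hence connected. Moreover, $Z$ and $\{x>0:P(x)<1\}$ determine each other.

\begin{lemma}\label{principal}
Exactly one irreducible factor $\Pi$ of $1-P$ has a positive zero, and its positive zero set is $Z$. Up to units, no other irreducible element of $\R[\Lambda]$ vanishes on $Z$.
\end{lemma}
\begin{proof}
At each point of $Z$ exactly one factor vanishes, since $dP\ne0$ there. The factors thus partition the connected set $Z$ into finitely many closed sets, and only one of these is nonempty. The common zeros of two coprime Laurent polynomials have dimension at most $r-2$, so they cannot contain $Z$.
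\end{proof}

The next proposition is the main step, and we state it additively. For a finite set $A\subset\Z^r$ and $k\in\Z_+^A$, write $k\cdot A=\sum_ak_aa$. We use the usual multi-index notation.

\begin{proposition}\label{green}
Let $A,B\subset\Z^r$ be finite sets generating the same monoid $M$, and suppose that some linear functional $\ell$ satisfies $\ell\ge1$ on $A\cup B$. Let
\[
P(\xi)=\sum_{a\in A}b_ae^{\ip a\xi},\qquad Q(\xi)=\sum_{a\in B}c_ae^{\ip a\xi}\qquad(\xi\in\R^r)
\]
have positive coefficients and satisfy $\{P<1\}=\{Q<1\}$. Then
\[
w_P(\alpha):=\sum_{k\cdot A=\alpha}\frac{|k|!}{k!}\,b^k\ \asymp\ w_Q(\alpha):=\sum_{k\cdot B=\alpha}\frac{|k|!}{k!}\,c^k,\qquad\alpha\in M.
\]
\end{proposition}

We use an exponential change of measure, as Ney and Spitzer did for Green functions of random walks \cite{NS}. Near the boundary of the cone spanned by $M$, some of the resulting step probabilities tend to zero. We therefore need a form of the classical local limit theorem that allows rates of unrelated sizes.

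\begin{lemma}\label{LLT}
Let $E$ be a finite set generating the group $\Z^m$. Let $Y=\sum_{a\in E}N_aa$, where the $N_a$ are independent Poisson variables with means $\mu_a>0$, and put $\Sigma=\sum\mu_aaa^{\mathsf T}$.
\begin{itemize}
\item[(a)] $\Pr(Y=y)\le C(\det\Sigma)^{-1/2}$ for all $y$, where $C$ depends only on $E$.
\item[(b)] If $\min\mu_a\to\infty$, and $y\in\Z^m$ varies so that $y-\mathbb EY$ is bounded, then $(\det\Sigma)^{1/2}\Pr(Y=y)\to(2\pi)^{-m/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
By Fourier inversion,
\[
\Pr(Y=y)=(2\pi)^{-m}\int_{[-\pi,\pi]^m}\exp\Big(\sum_a\mu_a(e^{i\ip av}-1)-i\ip yv\Big)dv .
\]
The integrand has modulus at most $e^{-2R(v)}$, where $R(v)=\pi^{-2}\sum\mu_a\operatorname{dist}(\ip av,2\pi\Z)^2$. On the cube, $R$ is the minimum of boundedly many nonnegative quadratic polynomials, each with quadratic part $\pi^{-2}\ip{\Sigma v}v$. Completing squares gives $\int e^{-R}\le C(\det\Sigma)^{-1/2}$, and (a) follows.

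For (b), fix a small ball about $0$ on which $R(v)=\pi^{-2}\ip{\Sigma v}v$. On the rest of the cube $R\ge c\min\mu_a$ with $c>0$, because $E$ generates $\Z^m$. That part of the integral is at most $e^{-c\min\mu_a}\int e^{-R}=o((\det\Sigma)^{-1/2})$. On the ball, substitute $v=\Sigma^{-1/2}\eta$. The integrand is dominated by $e^{-2|\eta|^2/\pi^2}$, and its exponent is
\[
-\tfrac12|\eta|^2+i\ip{\mathbb EY-y}v+O(|\eta|^2|v|).
\]
For fixed $\eta$ we have $v\to0$, so dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{green}]
\emph{Step 1: reduction to interior points.} Each face of the cone spanned by $M$ is cut out by a functional $\eta$ that is nonnegative on $M$. As $s\to\infty$, $P(\xi-s\eta)$ decreases to the sum of those terms of $P$ that lie on the face, and likewise for $Q$. So the hypotheses pass to each nonzero face, and only the terms on a face contribute to $w_P$ and $w_Q$ there. There are finitely many faces. We may therefore assume that $A$ spans $\R^r$, and consider only $\alpha$ in the interior of the cone.

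By symmetry, it suffices to exclude a sequence of such $\alpha$ with $w_P(\alpha)/w_Q(\alpha)\to\infty$. Along such a sequence, $\tau:=\ell(\alpha)\to\infty$. Below, $C$ and $c$ denote positive constants that are uniform along the sequence.

\emph{Step 2: change of measure.} The point $\alpha$ is a combination of all $a\in A$ with positive coefficients, and each $\ip a\xi$ is bounded above on $\{P\le1\}=\{Q\le1\}$. Hence $\ip\alpha\xi$ has compact superlevel sets on this set. It attains its maximum at a point $\xi$ with $P(\xi)=Q(\xi)=1$. Put
\[
p_a=b_ae^{\ip a\xi},\qquad q_a=c_ae^{\ip a\xi},\qquad u_a=\tau e^{\ip a\xi}.
\]
Then $p$ and $q$ are probability vectors. By the Lagrange condition, $\alpha=t\sum_{a\in B}q_aa$ for some $t$, and applying $\ell$ shows that $t\asymp\tau$. We shall compare $G_P=e^{\ip\alpha\xi}w_P(\alpha)$ with $G_Q=e^{\ip\alpha\xi}w_Q(\alpha)$.

Let $N(s)=(N_a(s))_{a\in A}$ have independent Poisson entries with means $sp_a$, and put $\pi_s(j)=e^{-s}s^j/j!$. Then
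\[
\Pr(N(s)=k)=\pi_s(|k|)\,\frac{|k|!}{k!}\,p^k .
\]
If $k\cdot A=\alpha$, then $c\tau\le|k|\le\tau$. Also $\inf_{j\ge1}\int_j^{2j}\pi_s(j)\,ds>0$, since the integral tends to $1/2$. Hence
\begin{equation}\label{upper0}
G_P\le C\int_{c\tau}^{2\tau}\Pr(N(s)\cdot A=\alpha)\,ds .
\end{equation}
Let $N'=(N'_a)_{a\in B}$ have independent Poisson entries with means $tq_a$. The corresponding identity for $N'$ and the bound $\sup_j\pi_t(j)\le C/\sqrt t$ give
\begin{equation}\label{lower0}
G_Q\ge c\sqrt\tau\,\Pr(N'\cdot B=\alpha).
\end{equation}

\emph{Step 3: fast and slow steps.} Pass to a subsequence on which each $u_a$, $a\in A\cup B$, either tends to infinity or stays bounded. Call $a$ \emph{fast} or \emph{slow} accordingly. Write $A_1,B_1$ for the fast parts of $A,B$, and $A_0,B_0$ for the slow parts. The fast parts are nonempty, since $p_a\to0$ and $q_a\to0$ for slow $a$.

For each $a\in A$, fix a decomposition $a=a_1+\dots+a_h$ with $a_i\in B$. The numbers $e^{\ip{a_i}\xi}$ are bounded and $\tau\ge1$, so
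\begin{equation}\label{split}
u_a\le C\prod_{i\in I}u_{a_i}\quad\text{for every nonempty }I\subseteq\{1,\dots,h\}.
\end{equation}
If $a$ is fast, then every $a_i$ is fast, and $u_aaa^{\mathsf T}\le C\sum_i u_{a_i}a_ia_i^{\mathsf T}$. The same holds with $A$ and $B$ interchanged. Thus $A_1$ and $B_1$ generate the same group $L$, and in a fixed basis of $L$,
\[
D:=\det\sum_{a\in A_1}u_aaa^{\mathsf T}\asymp\det\sum_{a\in B_1}u_aaa^{\mathsf T}.
\]
Since $\alpha=\sum tq_aa$, the image of $\alpha$ in $\R^r/\spn_\R L$ is bounded. So the coset $\alpha+L$ takes finitely many values, and we may assume that it is constant. Then
\[
\mathcal K=\{k\in\Z_+^{A_0}:k\cdot A_0\in\alpha+L\}
\]
is a fixed nonempty set. By Dickson's lemma, its set $\mathcal K_0$ of coordinatewise minimal elements is finite.

\emph{Step 4: the upper bound.} For $c\tau\le s\le2\tau$, let $Y_s=\sum_{a\in A_1}N_a(s)a$. The variable $\ell(Y_s)$ has variance at most $C\tau$ and mean $s\kappa$, where $\kappa=\sum_{a\in A_1}p_a\ell(a)\ge1/2$ eventually. Write $Y_s$ as a sum of two independent copies of $Y_{s/2}$. If $Y_s=y$, then the value of $\ell$ at one of the copies differs from its mean by at least $|\ell(y)-s\kappa|/2$. Apply Chebyshev's inequality to that copy and Lemma~\ref{LLT}(a) to the other. This gives
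\[
\Pr(Y_s=y)\le CD^{-1/2}\min\Big\{1,\frac\tau{(\ell(y)-s\kappa)^2}\Big\}.
\]
The integral of the right side in $s$ is at most $C\sqrt{\tau/D}$, uniformly in $y$. The slow entries of $N(s)$ equal $k$ with probability at most $(Cu)^k/k!$. So \eqref{upper0} yields
\begin{equation}\label{upper}
G_P\le C\sqrt{\tau/D}\,\sum_{k\in\mathcal K}\frac{(Cu)^k}{k!}\le C\sqrt{\tau/D}\,\sum_{k\in\mathcal K_0}u^k .
\end{equation}
For the last inequality, note that the sum over all $k\ge k_0$ is at most $(Cu)^{k_0}\exp(C\sum_{a\in A_0}u_a)$.

\emph{Step 5: the lower bound.} Fix $k\in\mathcal K_0$. In the sum $k\cdot A_0$, replace each $a$ by its decomposition and discard the fast summands, which lie in $L$. This produces a fixed $k'\in\Z_+^{B_0}$ with $y:=\alpha-k'\cdot B_0\in L$. For slow $a$, \eqref{split} also holds when $I$ is empty. Therefore $u^k\le Cu^{k'}$.

The slow entries of $N'$ equal $k'$ with probability at least $cu^{k'}$. For $Y'=\sum_{a\in B_1}N'_aa$, the difference
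\[
y-\mathbb EY'=\sum_{a\in B_0}(tq_a-k'_a)\,a
\]
is bounded. By Lemma~\ref{LLT}(b), $\Pr(Y'=y)\ge cD^{-1/2}$ eventually. Now \eqref{lower0} gives $G_Q\ge c\sqrt{\tau/D}\,u^k$. This holds for each of the finitely many $k\in\mathcal K_0$. Together with \eqref{upper}, it shows that $G_P\le CG_Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(i)$\Rightarrow$(ii). The map $F$ of Theorem~\ref{auto} and its inverse have multipliers as coordinates. These are restrictions of functions in the Drury--Arveson spaces, so they are holomorphic.

(ii)$\Rightarrow$(iii). By Proposition~\ref{monomial}, a bijection $\widehat{S'}\to\widehat S$ of the form $x\mapsto\mu\cdot(x\circ\theta)$ carries $V'$ onto $V$. Put $T=T_{\theta,|\mu|^2}$. Then $P'(|x|^2)<1$ if and only if $(TP)(|x|^2)<1$. So $1-P'$ and $1-TP$ have the same positive zeros. By Lemma~\ref{principal}, $T\Pi$ and $\Pi'$ agree up to a unit.

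(iii)$\Rightarrow$(i). Suppose that $T=T_{\theta,\lambda}$ carries $\Pi$ to $\Pi'$. Then $1-TP$ and $1-P'$ have the same positive zeros, so $\{x>0:TP<1\}=\{x>0:P'<1\}$. The frequencies of both polynomials generate $S'$. Identify $\Lambda'$ with $\Z^r$ and apply Proposition~\ref{green} with $\ell=\log_2$. The coefficients of $(1-TP)^{-1}$ and $(1-P')^{-1}$ are comparable, which is \eqref{comp}. Lemma~\ref{suff} completes the proof.
\end{proof}

\begin{corollary}\label{cor}
Let $K$ and $K'$ have finite length.
\begin{itemize}
\item[(a)] For $k<\infty$, $\cM\cong\cM_k$ if and only if $S$ is freely generated by integers $q_1,\dots,q_k$ and $1-\sum_i\lambda_iq_i^{-s}$ divides $1-P$ for some $\lambda_i>0$.
\item[(b)] Suppose that $1-P$ and $1-P'$ are irreducible, or that both kernels satisfy $d=r+1\ge3$. If $\cM$ and $\cM'$ are isomorphic, then they are isometrically isomorphic.
\end{itemize}
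\end{corollary}
\begin{proof}
(a) Apply Theorem~\ref{thmC} with $k$ distinct primes as the frequencies of $K'$.

(b) By Theorems~\ref{thmA} and~\ref{thmC}, we may assume that $S=S'$ and $Z=Z'$. In the irreducible case, $1-P'=\kappa q^{-s}(1-P)$ with $\kappa\in\R$ and $q\in\Lambda$. Comparing lowest terms gives $P=P'$.

Now let $d=r+1\ge3$. If $S$ is free, the assertion is \cite[Theorem~C]{ADS1}. Otherwise $S$ has $r+1$ indecomposable elements, and these are the frequencies of both kernels. Suppose that $P\neq P'$. The difference vanishes on $Z$, so it has coefficients of both signs. The polynomials with nonnegative coefficients on the line through $P$ and $P'$ therefore form a segment. Its endpoints $P_1$ and $P_2$ have different supports, each of size at most $r$.

Both $P_i$ equal $1$ on $Z$. Each curve $t\mapsto x\cdot x_t$ meets $\{P_i=1\}$ only once, so $\{x>0:P_i=1\}=Z$. By strict convexity of $P(e^\xi)$, the set $\ln Z$ contains no line. Hence each $P_i$ has $r$ multiplicatively independent frequencies. Use the terms $y_1,\dots,y_r$ of $P_1$ as coordinates on $(0,\infty)^r$. After reordering, the equation $P_2=1$ reads
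\[
\kappa y^\gamma=1-\sum_{i<r}\kappa_iy_i\qquad\text{on the simplex }\sum_iy_i=1,
\]
where $\gamma\in\mathbb Q^r$ and $y^\gamma$ is neither $1$ nor $y_r$. Letting $y_1,\dots,y_{r-1}$ tend to $0$ at arbitrary rates shows that $\gamma_i=0$ for $i<r$. Then $y_r^{\gamma_r}$ is affine on the simplex, so $\gamma_r\in\{0,1\}$. This is a contradiction.
\end{proof}

\begin{example}
Let $0<t<1$.

(i) For $\mf n=(2,3,4,6)$ and $\mf b=(1-t,1,t,t)$,
\[
1-P=(1-2^{-s}-3^{-s})(1+t2^{-s}).
\]
So all these algebras are isomorphic to $\cM_2$. No two are isometrically isomorphic. Indeed, a monomial change between two of the polynomials must fix $2$ and $3$, and so it preserves $b_3/b_1^2=t/(1-t)^2$. Thus Corollary~\ref{cor}(b) does not extend to $d=r+2$.

(ii) For $\mf n=(3,4,6)$ and $\mf b=(1,1,1)$, the variety is the Whitney umbrella $z_3^2=z_1^2z_2$, whose singular line meets the sphere. Let $\mf m=(3,4,6,9)$ and $\mf c=(1-t,1,1+t,t)$. Then $S=S'$, and
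\begin{align*}
1-P&=(1-2^{-s}-3^{-s})(1+2^{-s}),\\
1-P'&=(1-2^{-s}-3^{-s})(1+2^{-s}+t3^{-s}).
\end{align*}
The algebras are therefore isomorphic. They are not isometrically isomorphic, because the lengths differ.
\end{example}

\section{Application to classical CNP kernels}\label{s7}

Let $k<\infty$, and consider a kernel
\[
K(z,\zeta)=\Big(1-\sum_{\alpha\ne0}b_\alpha z^\alpha\bar\zeta^\alpha\Big)^{-1}=\sum_{\alpha\in\Z_+^k}w_\alpha z^\alpha\bar\zeta^\alpha,\qquad b_\alpha\ge0,
\]
on a domain contained in $\mathcal D=\{z\in\C^k:\sum b_\alpha|z^\alpha|^2<1\}$. As in \cite[Section~7]{ADS1}, substitute $z_i=p_i^{-s}$ for distinct primes $p_i$. This gives a product-preserving unitary onto a CNP space of Dirichlet series of finite rank. So our classifications apply to these kernels. We record the case in which the spaces contain all polynomials.

\begin{theorem}
Let $K$ and $K'$ be such kernels in $k$ and $k'$ variables, with all $w_\alpha$ and $w'_\alpha$ positive. Their multiplier algebras are isomorphic if and only if $k=k'$ and
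\[
w'_{\sigma(\alpha)}\asymp\lambda^\alpha w_\alpha,\qquad\alpha\in\Z_+^k,
\]
for some permutation $\sigma$ of the coordinates and some $\lambda\in(0,\infty)^k$. They are isometrically isomorphic if and only if equality can be achieved. If $1/K$ and $1/K'$ are polynomials, the algebras are isomorphic if and only if the domains $\mathcal D$ and $\mathcal D'$ are biholomorphic.
\end{theorem}
\begin{proof}
A monoid isomorphism $\Z_+^k\to\Z_+^{k'}$ is a permutation of the coordinates. So the first two assertions follow from Theorems~\ref{thmB} and~\ref{thmA}. In the polynomial case, $b_\alpha>0$ for $|\alpha|=1$, so $z\mapsto(\sqrt{b_\alpha}\,z^\alpha)_{b_\alpha>0}$ is a biholomorphism of $\mathcal D$ onto $V$. The last assertion now follows from Theorem~\ref{thmC}.
\end{proof}

\end{document}
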